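\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OSMM}{\mathsf{OSMM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nz}[1]{\lVert #1\rVert_0}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ot}{\widetilde{O}}

\title{Output-Sparse Matrix Multiplication Without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that two $n\times n$ matrices over any ring can be
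multiplied deterministically in roughly $n^{\omega(\max\{\delta-1,0\},1,1)}$
operations if their product has $O(n^\delta)$ non-zero entries. Here
$\omega(\cdot,\cdot,\cdot)$ denotes the exponent of rectangular matrix
multiplication. This bound contains both main theorems, deterministic and
randomized, of Bennett, Gajulapalli, Golovnev, and Warton (2025). It was first
reached deterministically by Graia (2026).

Both of those works rely on a compressed sensing scheme built from explicit
unbalanced expanders. We show that no such scheme needs to be imported. The
doubling argument that reduces the problem to compressed sensing can call itself
recursively, until all that remains is to recover vectors of constant length by
brute force. The only outside facts we use are the basic properties of
$\omega(\cdot,\cdot,\cdot)$.
\end{abstract}

\section{Introduction}

In \emph{Output-Sparse Matrix Multiplication} over a ring $R$
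($\delta$-$\OSMM_R$), we are given $A,B\in R^{n\times n}$ and must compute $AB$,
knowing that it has only $O(n^\delta)$ non-zero entries. The inputs may be dense,
the positions of the non-zero outputs are unknown, and the zeros may be caused by
cancellation.

Bennett, Gajulapalli, Golovnev, and Warton~\cite{BGGW25} proved two main theorems
about this problem. Write $\omega(\alpha_1,\alpha_2,\alpha_3)$ for the exponent
of multiplying an $n^{\alpha_1}\times n^{\alpha_2}$ matrix by an
$n^{\alpha_2}\times n^{\alpha_3}$ matrix. Their first theorem gives a
deterministic algorithm with exponent $\omega(\delta/2,1,1)$, and their second
gives a randomized algorithm with exponent $\omega(\max\{\delta-1,0\},1,1)$. In
this work we derive both from one elementary recursion.

\subsection{Our Work}

We give a new proof of the following theorem.

\begin{maintheorem}[Deterministic OSMM]\label{thm:main}
Fix $\delta\in[0,2]$ and $\eps>0$, and put
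$\beta:=\omega(\max\{\delta-1,0\},1,1)$. Over every ring $R$, the problem
$\delta$-$\OSMM_R$ can be solved deterministically with $O(n^{\beta+\eps})$
operations.
\end{maintheorem}

Since $\max\{\delta-1,0\}\le\delta/2$, this implies~\cite[Theorem~1]{BGGW25}. It
also implies~\cite[Theorem~2]{BGGW25}, whose exponent is exactly $\beta$. In
particular, $\beta=2$ whenever $\delta\le 1+\omega^\perp$, where
$\omega^\perp:=\sup\{\alpha:\omega(\alpha,1,1)=2\}>0.321$~\cite{VXXZ24}.

The proof has three steps: a union bound for vectors of constant length
(Lemma~\ref{lem:short}), an induction that passes to long vectors
(Theorem~\ref{thm:correct}), and an operation count (Section~\ref{sec:osmm}).

\subsection{Applications and Comparison with Prior Work}

Sparse products arise in database joins~\cite{AP09} and in correcting a matrix
product that has few wrong entries~\cite{GLLPT17}. Iwen and Spencer~\cite{IS09}
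used compressed sensing for the case in which each column of $AB$ is sparse.
Kutzkov~\cite{Kut13} and K\"unnemann~\cite{Kun18} gave deterministic algorithms
over the reals and the integers, respectively. Abboud, Bringmann, Fischer, and
K\"unnemann~\cite{ABFK24} reached the exponent $\beta$ with randomness over
general rings, and without it for nonnegative inputs. This exponent is
optimal~\cite{BGGW25}.

The closest works to ours are~\cite{BGGW25} and that of Graia~\cite{Gra26}, who
removed the randomness from the optimal bound. Thus our contribution is the proof
of Theorem~\ref{thm:main}, not its running time. Both works reduce $\OSMM$ to one
deterministic compressed sensing theorem~\cite[Theorem~3.2]{BGGW25}, which
carries most of the difficulty. Its proof combines the unbalanced expanders that
Guruswami, Umans, and Vadhan~\cite{GUV09} built from Parvaresh--Vardy codes,
Shoup's construction of irreducible polynomials~\cite{Sho90}, and the iterative
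bit-testing and voting decoder of Berinde et al.~\cite{BGIKS08}. We need none of
these. We keep only a doubling loop of the kind that Graia runs on top of them.

The simplification has two costs. Our hidden constants are enormous for small
$\eps$, because we search exhaustively in dimension $(1/\eps)^{O(1/\eps)}$. Also,
we store all matrices densely, so we do not reprove the further speed-ups for
sparse \emph{inputs} that appear in~\cite{ABFK24,BGGW25,Gra26}.

\subsection{Technical Overview}

\paragraph{Correcting columns by doubling.}
Suppose that we know a matrix $Y$ that differs from an unknown matrix $X$ in at
most $t$ entries, and that we have already repaired every column with fewer than
$s$ errors. At most $t/s$ columns are still wrong. Let $H_s$ be a matrix with
about $s$ rows such that a vector $v$ with at most $2s$ non-zero entries can be
recovered from $H_sv$. We know each \emph{row} of $H_sX$ up to $t/s$ errors. If
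we can correct these rows, then we can repair every column with at most $2s$
errors, and double $s$.

This step is not new. The randomized algorithm of~\cite{BGGW25} doubles a
column-sparsity threshold, and the nested recovery of~\cite{Gra26} adds the
second level of recovery across columns. In coding theory, the same idea is the
multistage decoding of generalized concatenated codes~\cite{BZ74,Zin76} and
generalized tensor product codes~\cite{IF81}.

\paragraph{Recursion in place of expanders.}
In~\cite{Gra26} the matrix $X$ is the product itself, so an efficient decoder is
needed in both directions. We instead rearrange the unknown entries into a matrix
with a \emph{constant} number $q$ of rows. Its columns can then be decoded by
brute force. Correcting a row of $H_sX$ is the original problem on a vector that
is $q$ times shorter, so we recurse. Each level loses a factor
$\operatorname{poly}(\log q)$. There are $O(\log n/\log q)$ levels, so the total
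loss is at most $n^\eps$ once $q$ is large.

\paragraph{Measuring the product.}
The recursion only reads measurements given by Kronecker products
$H_{s_1}\otimes\dots\otimes H_{s_d}$ with $s_1\cdots s_d\le t$, an index set
familiar from hyperbolic codes~\cite{SH93}. Cut such a product in the middle, as
$P\otimes Q$. Its value on the entries of $AB$ is $(PA)(BQ^T)$, which is a
rectangular matrix product with roughly $t$ output entries at most.

\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$, and $\Ot(\cdot)$ hides powers of $\log n$. A vector
or matrix $x$ has $\nz{x}$ non-zero entries, and is \emph{$t$-sparse} if
$\nz{x}\le t$. An \emph{operation} is an addition, subtraction, multiplication,
or zero test in $R$, or a step on an $O(\log n)$-bit index. Multiplying by a
binary matrix means adding up the selected entries, so $R$ need not be
commutative or have a unit.

\subsection{Matrix Multiplication}

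\begin{definition}[Output-Sparse Matrix Multiplication]
Fix $\delta\in[0,2]$ and a constant $K\ge1$. An instance of $\delta$-$\OSMM_R$ is
a pair $A,B\in R^{n\times n}$ with $\nz{AB}\le Kn^\delta$. Its solution is $AB$.
\end{definition}

The exponent $\omega(\alpha_1,\alpha_2,\alpha_3)$ is the infimum of those
$\gamma$ for which $O(n^\gamma)$ operations suffice to multiply an
$n^{\alpha_1}\times n^{\alpha_2}$ matrix by an $n^{\alpha_2}\times n^{\alpha_3}$
matrix (dimensions are rounded up). As in~\cite{BGGW25}, it is taken over
$\mathbb Z$. The corresponding bilinear algorithms have integer coefficients and
so run over every ring.

\subsection{Properties of Matrix Multiplication Exponents}

\begin{proposition}[\cite{LR83}]\label{prop:omega}
The function $\omega(\cdot,\cdot,\cdot)$ is convex, continuous, symmetric in its
arguments, and non-decreasing in each of them. Also, $\omega(0,1,1)=2$.
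\end{proposition}

It follows that, for a given output size, the most lopsided product is the most
expensive. This consequence is also used in~\cite{BGGW25,Gra26}.

\begin{corollary}\label{cor:rect}
Fix $\delta\in[1,2]$, $K\ge1$, and $\eta>0$. For all positive integers $a,b\le n$
with $ab\le Kn^\delta$, an $a\times n$ matrix can be multiplied by an $n\times b$
matrix with $O(n^{\omega(\delta-1,1,1)+\eta})$ operations.
\end{corollary}

\begin{proof}
Let $\alpha':=\max\{\delta-1,\log_n a\}$, so that $a\le n^{\alpha'}$ and
$b\le Kn^{\delta-\alpha'}$. Round $\alpha'$ down to
$\alpha\in\delta-1+(\eta/2)\mathbb Z$. Then $\alpha\in[\delta-1,1]$, and the
product splits into $O(n^{\eta/2})$ products of shape $n^\alpha\times n$ by
$n\times n^{\delta-\alpha}$. The point $(\alpha,1,\delta-\alpha)$ lies on the
segment from $(\delta-1,1,1)$ to $(1,1,\delta-1)$. By convexity and symmetry,
each of the smaller products therefore costs
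$O(n^{\omega(\delta-1,1,1)+\eta/2})$. The hidden constant does not depend on $a$
or $b$, since $\alpha$ ranges over a fixed finite set.
\end{proof}

\subsection{Kronecker Products}

Let $\vc(X)$ be the vector obtained by concatenating the rows of a matrix $X$.
For binary matrices $P$ and $Q$ of compatible sizes,
\begin{equation}\label{eq:kron}
(P\otimes Q)\vc(X)=\vc(PXQ^T),
\end{equation}
because entry $(r,r')$ of either side is $\sum_{i,j}P_{r,i}Q_{r',j}X_{i,j}$. In
other words, applying $P\otimes Q$ to $\vc(X)$ amounts to applying $Q$ to every
row of $PX$.

\section{Output-Sparse Matrix Multiplication}

We recover sparse vectors of constant length in Section~\ref{sec:short} and long
ones in Section~\ref{sec:long}. Section~\ref{sec:osmm} then proves
Theorem~\ref{thm:main}. Throughout, $\ell$ is a positive integer that will depend
only on $\eps$, and
\[
q:=2^\ell,\qquad c:=32\ell^2,\qquad \Sigma:=\{1,2,4,\dots,q/2\}.
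\]
Note that $|\Sigma|=\ell$. Hidden constants may depend on $\ell$.

\subsection{Compressed Sensing in Constant Dimension}\label{sec:short}

The matrices in the next lemma are \emph{selective families}, and we obtain them
by the standard probabilistic argument~\cite{KG85,CMS01}.

\begin{lemma}\label{lem:short}
For each $s\in\Sigma$ there are a matrix $H_s\in\{0,1\}^{cs\times q}$ and a map
$\cR_s\colon R^{cs}\to R^q$, computable with $O(1)$ operations, such that
$\cR_s(H_sv)=v$ for every $2s$-sparse $v\in R^q$.
\end{lemma}

\begin{proof}
Say that a binary row \emph{isolates} $S\subseteq[q]$ if it has exactly one $1$
in the positions $S$. Sample a row by choosing $p$ uniformly from
$\{1/2,1/4,\dots,1/q\}$ and then setting each entry to $1$ independently with
probability $p$. For non-empty $S$, one of the $\ell$ choices satisfies
$1/2\le p|S|\le1$. Given that choice, the row isolates $S$ with probability
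\[
p|S|(1-p)^{|S|-1}\ \ge\ \tfrac12(1-p)^{1/p}\ \ge\ \tfrac18 .
\]
So $cs$ independent rows all fail to isolate $S$ with probability at most
$e^{-cs/(8\ell)}=e^{-4\ell s}<q^{-4s}$. There are at most $q^{4s}$ non-empty sets
of size at most $4s$. Hence some matrix $H_s$ has an isolating row for each of
them. It does not depend on $R$, and exhaustive search finds it in constant time.

If $v$ is supported in a \emph{known} set $S$ of size at most $4s$, then we can
compute $v$ from $H_sv$. Indeed, a row isolating $S$ reveals one entry $v_j$ with
$j\in S$. We subtract the contribution of $v_j$ from $H_sv$ and continue with
$S\setminus\{j\}$. In particular, $H_s$ is injective on $2s$-sparse vectors, since
any two of them are supported in a common set of size at most $4s$. On input $z$,
the map $\cR_s$ runs this procedure for every $S$ of size $2s$. It returns the
first result $v$ with $H_sv=z$, or $0$ if there is none.
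\end{proof}

\subsection{Compressed Sensing via Recursion}\label{sec:long}

For a sequence $\sigma=(s_1,\dots,s_d)\in\Sigma^d$, put
\[
H_\sigma:=H_{s_1}\otimes\dots\otimes H_{s_d},\qquad w(\sigma):=s_1\cdots s_d .
\]
The binary matrix $H_\sigma$ has $c^d\,w(\sigma)$ rows and $q^d$ columns. For the
empty sequence, $H_\sigma=(1)$ and $w(\sigma)=1$.

\begin{definition}
For a real number $t\ge0$, the \emph{$t$-sketch} of $x\in R^{q^d}$ is the list of
the vectors $H_\sigma x$ for all $\sigma\in\Sigma^d$ with $w(\sigma)\le t$.
\end{definition}

Let $d\ge1$ and write $x=\vc(X)$ with $X\in R^{q\times q^{d-1}}$.
By~\eqref{eq:kron}, the vector $(H_s\otimes H_\tau)x$ lists the images under
$H_\tau$ of the rows of $H_sX$. Therefore
\begin{equation}\label{eq:split}
\text{the $t$-sketch of $x$ consists of the $(t/s)$-sketches of the rows of
$H_sX$, for all $s\in\Sigma$.}
\end{equation}
This supplies the sketches for the recursive calls in
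Algorithm~\ref{alg:correct}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$d$, $t$, the $t$-sketch of an unknown $x\in R^{q^d}$, and a guess
$y\in R^{q^d}$ with $\nz{x-y}\le t$.}
\KwOut{The vector $x$.}
\If{$d=0$}{\KwRet $y$ if $t<1$, and the only entry of the sketch otherwise.\;}
Write $y=\vc(Y)$ with $Y\in R^{q\times q^{d-1}}$, and set $Z:=Y$.\;
\For{$s=1,2,4,\dots,q/2$}{
  \For{$r=1,\dots,cs$}{
    Recurse on the $(t/s)$-sketch of row $r$ of $H_sX$, with row $r$ of $H_sZ$
    as the guess.\;
  }
  Let $W$ be the matrix whose rows are the $cs$ results.\;
  Set $Z:=Y+\cR_s(W-H_sY)$, applying $\cR_s$ to each column.\;
}
\KwRet $\vc(Z)$.\;
\caption{Correcting a vector from its sketch.}\label{alg:correct}
\end{algorithm}

\begin{theorem}\label{thm:correct}
If $\nz{x-y}\le t$, then Algorithm~\ref{alg:correct} returns $x$. It uses
$O((d+1)(cq)^d)$ operations. The same number of operations suffices to compute
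$H_\sigma x$ from $x$, for any $\sigma\in\Sigma^d$.
\end{theorem}

\begin{proof}
We prove correctness by induction on $d$. Let $d=0$. If $t<1$ then $x=y$, and if
$t\ge1$ then the sketch is $x$ itself.

Let $d\ge1$. We claim that, at the start of iteration $s$, the matrices $Z$ and
$X$ agree on every column in which $X-Y$ has fewer than $s$ non-zero entries.
This is true for $s=1$, because $Z=Y$. If it is true for $s$, then $Z$ and $X$
differ in at most $t/s$ columns. So each row of $H_sZ$ differs from the same row
of $H_sX$ in at most $t/s$ positions, and the induction hypothesis gives
$W=H_sX$. The new value of $Z$ is thus
\[
Y+\cR_s\bigl(H_s(X-Y)\bigr).
\]
By Lemma~\ref{lem:short}, it agrees with $X$ on every column in which $X-Y$ is
$2s$-sparse. This proves the claim for $2s$. In the last iteration $2s=q$, so
every column qualifies and $Z=X$.

We now bound the cost $T(d)$. There are $\sum_{s\in\Sigma}cs\le cq$ recursive
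calls. Apart from them, the algorithm performs $O(1)$ operations on each of
$q^{d-1}$ columns, and splits up a sketch of at most $(cq)^d$ entries according
to~\eqref{eq:split}. Hence $T(d)\le cq\cdot T(d-1)+O((cq)^d)$, and so
$T(d)=O((d+1)(cq)^d)$. Finally, we can compute $(H_s\otimes H_\tau)x$ by forming
$H_sX$ and recursively applying $H_\tau$ to its $cs\le cq$ rows. This is Yates's
method~\cite{Yat37}, and its cost obeys the same recurrence.
\end{proof}

\subsection{Deterministic OSMM via Sketching the Product}\label{sec:osmm}

Algorithm~\ref{alg:osmm} computes the sketch of $AB$ and uses it to correct the
all-zero guess.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$A,B\in R^{n\times n}$ with $n=q^k$, and a bound $t\ge\nz{AB}$.}
\KwOut{The vector $\vc(AB)$.}
\ForEach{$\sigma,\tau\in\Sigma^k$ with $w(\sigma)\,w(\tau)\le t$}{
  Compute $H_\sigma A$ and $BH_\tau^T$, and multiply them.\;
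}
\KwRet the result of Algorithm~\ref{alg:correct} with $d=2k$, these products as
the $t$-sketch, and $y=0$.\;
\caption{Multiplying matrices whose product is sparse.}\label{alg:osmm}
\end{algorithm}

\begin{restated}[Deterministic OSMM]
Fix $\delta\in[0,2]$ and $\eps>0$, and put
$\beta:=\omega(\max\{\delta-1,0\},1,1)$. Over every ring $R$, the problem
$\delta$-$\OSMM_R$ can be solved deterministically with $O(n^{\beta+\eps})$
operations.
\end{restated}

\begin{proof}
We may assume $\delta\ge1$, since raising $\delta$ to $1$ does not change
$\beta$. Let $\eta:=\eps/4$, and fix $\ell$ so large that
$c=32\ell^2\le2^{\eta\ell}=q^\eta$. Pad $A$ and $B$ with zeros so that $n=q^k$,
which increases $n$ by at most the constant factor $q$. Then $c^k\le n^\eta$. We
run Algorithm~\ref{alg:osmm} with $t:=Kn^\delta$.

For correctness, \eqref{eq:kron} gives
\[
\vc\bigl((H_\sigma A)(BH_\tau^T)\bigr)=(H_\sigma\otimes H_\tau)\vc(AB).
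\]
The concatenations of the pairs $\sigma,\tau$ in the loop are exactly the
sequences in $\Sigma^{2k}$ on which $w$ is at most $t$. So the loop computes the
$t$-sketch of $\vc(AB)$. Since $\nz{AB}\le t$, Theorem~\ref{thm:correct} shows
that the output is $\vc(AB)$.

It remains to count operations. By Theorem~\ref{thm:correct}, the call to
Algorithm~\ref{alg:correct} costs $\Ot((cq)^{2k})\le\Ot(n^{2+2\eta})$. The loop
runs over at most $\ell^{2k}\le c^k\le n^\eta$ pairs. For each pair:
\begin{itemize}
\item We apply $H_\sigma$ to the $n$ columns of $A$ and $H_\tau$ to the $n$ rows
of $B$. By Theorem~\ref{thm:correct}, this costs
$\Ot(n(cq)^k)\le\Ot(n^{2+\eta})$.
\item We cut $H_\sigma A$ into $c^k$ blocks of size $w(\sigma)\times n$, and
$BH_\tau^T$ into $c^k$ blocks of size $n\times w(\tau)$. We have
$w(\sigma),w(\tau)\le n$ and $w(\sigma)w(\tau)\le Kn^\delta$. By
Corollary~\ref{cor:rect}, each of the $c^{2k}\le n^{2\eta}$ block products costs
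$O(n^{\beta+\eta})$.
\end{itemize}
Since $\beta\ge2$, the total is $O(n^{\beta+4\eta})=O(n^{\beta+\eps})$.
\end{proof}

\end{document}
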